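# A short proof of the energy identity and the no-neck property for maps with tension field bounded in $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhu proved the energy identity and the no-neck property for maps from a surface with tension field bounded in $L^p$, $p\ge 6/5$. Wang, Wei and Zhang extended this to all $p>1$. We give a short proof for all $p>1$ and any number of bubbles. Instead of testing the equation with $X\cdot\nabla u$, we compare $u$ with its finite deformation $u\circ(\mathrm{id}+tX)^{-1}$. This comparison involves only the $L^1$ norm of the tension field.

## 1. Introduction

Let $N\subset\mathbb R^K$ be a compact smooth submanifold without boundary, with second fundamental form $A$. Write $B(x,r)$ for a disc in $\mathbb R^2$, and $B_r=B(0,r)$. For $u\in W^{1,2}(U,N)$ put
$$E(u,U)=\int_U|\nabla u|^2,\qquad \tau(u)=\Delta u-A(u)(\nabla u,\nabla u).$$
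We omit the customary factor $\frac12$ in the energy.

**Theorem.** *Let $p>1$ and let $u_n\in W^{1,2}(B_1,N)$ satisfy*

*(a) $E(u_n,B_1)+\|\tau(u_n)\|_{L^p(B_1)}\le\Lambda$;*

*(b) $u_n\to u$ strongly in $W^{1,2}(B_1\setminus B_r)$ for every $r\in(0,1)$.*

*Then, along a subsequence, there are an integer $k\ge0$, points $x_n^i$, radii $r_n^i>0$ and nonconstant harmonic spheres $w^i:\mathbb R^2\cup\{\infty\}\to N$, $1\le i\le k$, such that:*

1. *$x_n^i\to0$ and $r_n^i\to0$;*
2. *$\dfrac{r_n^i}{r_n^j}+\dfrac{r_n^j}{r_n^i}+\dfrac{|x_n^i-x_n^j|}{r_n^i+r_n^j}\to\infty$ for $i\ne j$;*
3. *$u_n(x_n^i+r_n^i\,\cdot)\to w^i$ weakly in $W^{1,2}_{\rm loc}(\mathbb R^2)$, and strongly away from finitely many points;*
4. *$\lim_n E(u_n,B_1)=E(u,B_1)+\sum_i E(w^i)$;*
5. *$u(B_1)\cup\bigcup_i w^i(\mathbb R^2)$ is connected.*

Compactness of the target is implicit in [LZ], whose constants are uniform over $N$. Some such assumption is necessary. The maps $u_n(z)=nz$ into $S^2\setminus\{\infty\}$ lose energy, although this target contains no nonconstant harmonic sphere.

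### Previous results

For harmonic maps the theorem is due to Jost [J] and Parker [P]. Parker also showed that it fails for $p=1$. The case $p=2$ is due to Qing [Q], Ding–Tian [DT], Wang [W1], Qing–Tian [QT] and Lin–Wang [LW].

For $p$ near $1$ the obstacle is the Pohozaev identity. It contains the term $\int\tau\cdot(x\cdot\nabla u)$, and $W^{2,p}$ regularity guarantees that the integrand is integrable only when $p\ge4/3$.

* Li and Zhu [LZ] reached $p\ge6/5$ by subtracting the Newtonian potential of $\tau$ and estimating fractional integrals on dyadic annuli. They treat one bubble, with constants depending on that bubble, and refer to [DT] for the reduction to this case.
* Wang, Wei and Zhang [WWZ] obtained the sharp range $p>1$ by approximating the Hopf differential by a holomorphic function. They use Coulomb frames, Hardy and Lorentz space estimates, a matrix $\bar\partial$-problem, estimates of Laurent coefficients, and a gluing lemma for holomorphic approximations.
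* Wang [W2] extended the method of [WWZ] to Morrey and $L\log L$ conditions on $\tau$.

The recent three-circle analysis of Li and Qi [LQ] studies necks with $L^p$ forcing when no Pohozaev estimate is available. It refers to [WWZ] for the theorem above.

### What is new

The statement is that of [WWZ], and it contains the main theorem of [LZ]. The contribution is the proof, which replaces all the tools listed above by two elementary steps.

* A map of small oscillation minimizes energy among its reparametrizations, up to an error $\|\tau\|_{L^1}$. It is therefore almost stationary (Lemma 1).
* A cut-off of the vector field carries almost stationarity across bubbles (Proposition 3).

We use no result of [LZ], [WWZ] or [DT]. Besides textbook facts about Sobolev spaces and the Laplacian, we quote two qualitative regularity theorems.

**(R)** *If $u\in W^{1,2}(U,N)$ and $\tau(u)\in L^p$ with $1<p<2$, then $u\in W^{2,p}_{\rm loc}(U)$.* This is [ST, Theorem 1.1], applied to the equation in Rivière's antisymmetric form.

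**(S)** *A weakly harmonic map $\mathbb R^2\to N$ of finite energy is smooth* [H] *and extends to a smooth harmonic map on $S^2$* [SU, Theorem 3.6].

Several ideas are borrowed. The expansion of the energy in Lemma 1 is the one behind energy convexity, as in [CM]. Lemma 2 is the differential inequality method of [SU, DT, QT], also used in [LZ], with attention paid to the decay rate. Proposition 3 is a dual form of [WWZ, Proposition 4.1], with a smaller exponent, and the idea of inducting on the energy comes from there. The extraction of bubbles in Section 6 is the usual one, as in [P, WWZ].

## 2. Preliminaries

By Hölder's inequality we may assume $1<p<2$. Put $\alpha=2-2/p\in(0,1)$. A *solution* is a map $u\in W^{1,2}(U,N)$ with $\tau=\tau(u)\in L^p(U)$. Thus
$$\Delta u=Q+\tau,\qquad Q=A(u)(\nabla u,\nabla u),$$
and this equation may be tested with any function in $W^{1,2}_0\cap L^\infty$. By (R), solutions are continuous.

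Since $Q$ is normal to $N$ at $u$, there is $L=L(N)\ge1$ such that
$$|Q|\le L|\nabla u|^2,\qquad |Q\cdot(y-u)|\le L|\nabla u|^2|y-u|^2\quad\text{for all }y\in N. \tag{2.1}$$
Fix $\delta=1/(8L)$. Constants $C$ depend only on $N$ and $p$ unless we say otherwise.

Replacing $u$ by $u(x+r\,\cdot)$ preserves the energy and multiplies $\|\tau\|_p$ by $r^\alpha$. By Hölder's inequality, $\int_{B(x,r)}|\tau|\le Cr^\alpha\|\tau\|_p$.

**Small energy.** There is $\varepsilon_0>0$ such that every solution on $B_2$ with energy at most $\varepsilon_0$ and mean value $c$ satisfies
$$\|u-c\|_{W^{2,p}(B_1)}\le C\big(\|\nabla u\|_2+\|\tau\|_p\big). \tag{2.2}$$
We recall the classical proof from [SU]. Let $f=\chi(u-c)$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$, and let $q=2p/(2-p)$. The $L^p$ estimate for $\Delta$ and the Sobolev–Poincaré inequality give
$$\|f\|_{W^{2,p}}\le C\big(\|\nabla u\|_2\|\chi\nabla u\|_q+\|\nabla u\|_2+\|\tau\|_p\big),$$
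$$\|\chi\nabla u\|_q\le C\big(\|f\|_{W^{2,p}}+\|\nabla u\|_2\big).$$
For small $\varepsilon_0$ we absorb $\|f\|_{W^{2,p}}$ and obtain (2.2).

Recall that $W^{2,p}(B_1)$ embeds compactly in $C^0$ and in $W^{1,2}$. Put
$$P_s=B_{2s}\setminus B_{s/2},\qquad P'_s=\{2s/3\le|x|\le4s/3\}.$$
Let $(U',U)$ be either $(B_s,B_{2s})$ or $(P_s',P_s)$. By (2.2), scaling and covering,
$$\operatorname{osc}_{U'}u\le C_0\big(E(u,U)^{1/2}+s^\alpha\|\tau\|_p\big)\qquad\text{if }E(u,U)\le\varepsilon_0. \tag{2.3}$$
Fix $0<\varepsilon\le\min(\varepsilon_0,1)$ with $C_0(\varepsilon^{1/2}+\varepsilon)\le\delta$.

**Inner variations.** A *field* is a Lipschitz map $X:\mathbb R^2\to\mathbb R^2$, and $[X]$ is its Lipschitz constant. If $X$ vanishes outside the domain of $u$, set
$$V(X)=\int\big(2\,\partial_iu\cdot\partial_ju-|\nabla u|^2\delta_{ij}\big)\,\partial_iX^j .$$
This is linear in $X$, and
$$|V(X)|\le C\int|\nabla u|^2|\nabla X|. \tag{2.4}$$
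Both $V(X)$ and $[X]$ are unchanged when $u$ and $X$ are replaced by $u(x+r\,\cdot)$ and $r^{-1}X(x+r\,\cdot)$.

**Smallest discs.** Let $\mu$ be a finite, absolutely continuous measure of compact support, and let $0<c<\mu(\mathbb R^2)$. Since $\mu(B(x,r))$ is continuous in $(x,r)$, there is a disc of least radius among those of measure at least $c$. Every disc of that radius has measure at most $c$.

## 3. Small oscillation implies almost stationarity

**Lemma 1.** *Let $u$ be a solution on a disc $B$ with $\operatorname{osc}_Bu\le\delta$ and $E(u,B)\le1$. Then every field $X$ vanishing outside $B$ satisfies*
$$|V(X)|\le C\,\|\tau\|_{L^1(B)}^{1/2}\,[X].$$

*Proof.* All integrals are over $B$. Let $T=\int|\tau|$, and assume $[X]=1$. For $|t|\le\frac12$ the map $\Phi=\mathrm{id}+tX$ is a bi-Lipschitz homeomorphism of the plane which is the identity outside $B$. Put $v=u\circ\Phi^{-1}$. Changing variables,
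$$E(v)=\int|Du\,(I+tDX)^{-1}|^2\det(I+tDX)\le E(u)-tV(X)+Ct^2. \tag{3.1}$$

The difference $h=v-u$ lies in $W^{1,2}_0(B)$, and $|h|\le\delta$. Let $J=\int|\nabla u|^2|h|^2$ and fix $y\in u(B)$. Testing the equation with $(u-y)|h|^2$ gives
$$J\le2\delta\int|\nabla u||h||\nabla h|+L\delta J+\delta^3T\le\tfrac14J+\delta\big(E(h)+T\big).$$
Hence $2LJ\le\frac12(E(h)+T)$. Now test with $h$. Since $v$ takes values in $N$, the second inequality of (2.1) gives
$$E(v)-E(u)=E(h)-2\int(Q+\tau)\cdot h\ \ge\ E(h)-2LJ-2\delta T\ \ge\ -T .$$

Together with (3.1), this shows that $tV(X)\le T+Ct^2$ for $|t|\le\frac12$. If $0<T\le\frac14$, take $t=\pm T^{1/2}$. If $T=0$, let $t\to0^\pm$. If $T>\frac14$, use (2.4). ∎

## 4. Almost stationarity implies decay on annuli

**Lemma 2.** *Let $0<\beta\le\alpha$ and $\sigma,\kappa>0$. Let $u$ be a solution on $B_2$ with $E(u,B_2\setminus B_\sigma)\le\varepsilon$ and $\|\tau\|_p\le\min(\varepsilon,\kappa)$. Suppose that*
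$$|V(X)|\le\kappa\, b^\beta[X] \tag{4.1}$$
*whenever $\sigma\le b\le1$ and $X$ vanishes at $0$ and outside $B_b$. Then, with $C=C(N,p,\beta)$,*
$$E(u,P_s)\le C\Big(s^{3/2}+(\sigma/s)^{3/2}+\kappa s^\beta\Big)\qquad\text{for }4\sigma\le s\le\tfrac12 .$$

*Proof.* Use polar coordinates $(r,\theta)$. Let $\bar u(r)$ be the mean of $u$ on $\partial B_r$, and let $z=u-\bar u$. By (2.3), $|z|\le\delta$ for $2\sigma\le r\le1$. Put
$$U_t=\{se^{-t}<r<se^t\},\qquad g(t)=E(z,U_t),\qquad 0<t\le t_*:=\min\Big(\log\frac1s,\ \log\frac s{2\sigma}\Big).$$
Then $t_*\ge\log2$ and $U_t\subset B_1\setminus B_{2\sigma}$.

For $b/2\le b'<b$, the field $X(x)=x\log^+\big(b/\max(|x|,b')\big)$ satisfies $[X]\le2$ and
$$V(X)=-\int_{B_b\setminus B_{b'}}\big(|u_r|^2-r^{-2}|u_\theta|^2\big).$$
Cut $U_t$ into such annuli, with $b=2^{-j}se^t$, and sum (4.1). Since $u_\theta=z_\theta$, we obtain
$$E(u,U_t)\le2g(t)+C\kappa(se^t)^\beta. \tag{4.2}$$

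Both $z$ and $z_r$ have mean zero on circles. Hence, for almost every $t$,
$$g(t)=\int_{U_t}\nabla z\cdot\nabla u=\int_{\partial U_t}z\cdot\partial_\nu z-\int_{U_t}z\cdot(Q+\tau).$$
The first equality also shows that $g(t)\le E(u,U_t)\le\varepsilon$. By Wirtinger's inequality, the boundary term is at most
$$\frac12\int_{\partial U_t}r\big(r^{-2}|z|^2+|z_r|^2\big)\le\frac12\int_{\partial U_t}r|\nabla z|^2=\frac12g'(t).$$
By (2.1) and (4.2), the last integral has absolute value at most
$$\tfrac18E(u,U_t)+C\kappa(se^t)^\alpha\le\tfrac14g(t)+C\kappa(se^t)^\beta.$$

Thus $g'\ge\frac32g-C\kappa s^\beta e^{\beta t}$. Multiply by $e^{-3t/2}$ and integrate over $[\log2,t_*]$. Since $\beta<1$, this gives
$$g(\log2)\le C\big(e^{-3t_*/2}+\kappa s^\beta\big).$$
Now apply (4.2) with $t=\log2$. ∎

In the next section it matters that the exponent $3/2$ exceeds $1$.

## 5. Almost stationarity without small energy

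**Proposition 3.** *For each integer $m\ge1$ let $\gamma_m=\frac12\,6^{1-m}$. There is $C=C(N,p,m)$ with the following property. If $u$ is a solution on $B(x,3r)$ with energy at most $m\varepsilon$, and the field $X$ vanishes outside $B(x,r)$, then*
$$|V(X)|\le C\,\big(r^\alpha\|\tau\|_p\big)^{\gamma_m}[X].$$

*Proof.* Constants may depend on $m$. By scaling, take $B(x,r)=B_1$ and $[X]=1$, so that $|X|\le1$. It suffices to prove $|V(X)|\le C\eta^{\gamma_m}$ for every $\eta>\|\tau\|_p$. By (2.4) we may assume that $\eta$ is small, depending on $m$, and in particular that $\eta\le\varepsilon$.

The case $m=1$ follows from (2.3) and Lemma 1. Assume the proposition for $m$, write $\gamma=\gamma_m$, and let $m\varepsilon<E(u,B_3)\le(m+1)\varepsilon$.

*Step 1: localization.* Let $\mu=|\nabla u|^2dx$ on $B_3$, extended by zero. Let $B(a,\sigma)$ be a smallest disc of measure at least $m\varepsilon$. Then $\sigma\le3$, $|a|\le6$, and
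$$\mu\big(\mathbb R^2\setminus B(a,\sigma)\big)\le\varepsilon. \tag{5.1}$$
Put $d(y)=\sigma+|y-a|$. Every disc $B(y,d(y)/3)$ has measure at most $m\varepsilon$. Indeed, its radius is at most $\sigma$ if $|y-a|\le2\sigma$, and otherwise it is disjoint from $B(a,\sigma)$.

Take a partition of unity $\{\phi_j\}$ on $\mathbb R^2$ and points $y_j$ such that, with $d_j=d(y_j)$:

* $\phi_j$ is supported in $B(y_j,d_j/100)$, and $|\nabla\phi_j|\le C/d_j$;
* for each $t>0$, at most $C$ indices have $d_j\in[t,2t]$.

To construct it, cover $B(a,\sigma)$ and each dyadic annulus around it by a bounded number of discs $B(y_j,d_j/200)$, and normalize the corresponding bump functions.

Let $b\ge\sigma$, and let $Y$ be a field vanishing outside $B_2\cap B(a,b)$. If $\phi_jY\not\equiv0$, then $d_j\le\min(3b,12)$. So $B(y_j,3d_j/100)$ lies in $B_3$ and carries energy at most $m\varepsilon$. On the support of $\phi_j$ we have $|Y|\le|Y(a)|+2d_j[Y]$, and therefore $[\phi_jY]\le C([Y]+|Y(a)|/\sigma)$. Apply the induction hypothesis to each $\phi_jY$ and sum the geometric series:
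$$|V(Y)|\le C\eta^\gamma b^{\alpha\gamma}\Big([Y]+\frac{|Y(a)|}\sigma\Big). \tag{5.2}$$
With $b=8$, this applies to every field vanishing outside $B_2$.

*Step 2: cutting off at $a$.* Put $\rho=\eta^{\gamma/3}$. We may assume $\rho\le\frac14$. If $X(a)=0$ or $\sigma\ge\rho^2$, then (5.2) gives $|V(X)|\le C\rho$, which is enough.

Otherwise $a\in B_1$ and $\sigma<\rho^2$. By (5.1) and (5.2), Lemma 2 applies on $B(a,2)$ with $\kappa=C\rho^3$ and $\beta=\alpha\gamma$. Taking $s=\rho$, we get
$$E\big(u,B(a,2\rho)\setminus B(a,\rho)\big)\le C\rho^{3/2}.$$
Let $\chi$ equal $1$ on $B(a,\rho)$ and $0$ outside $B(a,2\rho)$, with $|\nabla\chi|\le1/\rho$. The field $Y=X-\chi X(a)$ vanishes at $a$ and outside $B_2$, and $[Y]\le2/\rho$. Use (5.2) for $Y$ and (2.4) for $\chi X(a)$:
$$|V(X)|\le C\,\frac{\rho^3}\rho+C\,\frac{\rho^{3/2}}\rho\le C\rho^{1/2}=C\eta^{\gamma/6}.$$
This completes the induction. ∎

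We can now estimate a neck regardless of what happens inside it.

**Corollary 4.** *Let $u$ be a solution on $B_3$ with $E(u,B_3)\le m\varepsilon$, $\|\tau\|_p\le\varepsilon$ and $E(u,B_2\setminus B_\sigma)\le\varepsilon$. Let $\lambda\ge8$ satisfy $\lambda\sigma<1/\lambda$, and put $W=\{\lambda\sigma\le|x|\le1/\lambda\}$. Then, with $\beta=\alpha\gamma_m$ and $C=C(N,p,m)$,*
$$E(u,W)^{1/2}+\operatorname{osc}_Wu\le C\lambda^{-\beta/2}.$$

*Proof.* Proposition 3 gives (4.1) with $\kappa=C$. By Lemma 2 and (2.3),
$$E(u,P_s)^{1/2}+\operatorname{osc}_{P'_s}u\le C\big(s^{\beta/2}+(\sigma/s)^{\beta/2}\big)\qquad\text{for }4\sigma\le s\le\tfrac12.$$
Sum over the radii $s=2^{-j}/\lambda$ with $j\ge0$ and $s\ge\lambda\sigma/2$. The corresponding annuli $P'_s$ cover $W$, and consecutive ones meet. ∎

## 6. Proof of the theorem

**Weak limits.** Consider solutions $u_n$ with bounded energy and with $\|\tau(u_n)\|_p$ bounded, defined on an open set $U$ or on domains exhausting $U$. Along a subsequence,
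$$u_n\rightharpoonup u\ \text{ in }W^{1,2}_{\rm loc},\qquad \tau(u_n)\rightharpoonup\tau\ \text{ in }L^p_{\rm loc},\qquad |\nabla u_n|^2dx\rightharpoonup\mu .$$
Let $Z$ be the finite set of points $a$ with $\mu(\{a\})\ge\varepsilon$. By (2.2), $u_n\to u$ in $C^0_{\rm loc}\cap W^{1,2}_{\rm loc}(U\setminus Z)$. Hence
$$\mu=|\nabla u|^2dx+\sum_{a\in Z}M_a\delta_a,\qquad M_a\ge\varepsilon .$$
The limit satisfies $\tau(u)=\tau$ off $Z$. It also does so across $Z$, because points have zero $W^{1,2}$-capacity. So $u$ is locally a solution, and in particular it is continuous on $U$.

**Claim.** *In this situation, let $a\in Z$ have mass $M$. Along a subsequence there are finitely many nonconstant harmonic spheres $w^i$, with centres $x_n^i\to a$ and radii $r_n^i\to0$, which satisfy conclusions 2 and 3, and such that*
$$M=\sum_iE(w^i)\qquad\text{and}\qquad\{u(a)\}\cup\bigcup_iw^i(\mathbb R^2)\ \text{ is connected}.$$

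*Proof.* We use induction on $\lfloor2M/\varepsilon\rfloor$. After a fixed translation and dilation we may assume that $a=0$ and
$$\overline{B_4}\subset U,\qquad Z\cap\overline{B_4}=\{0\},\qquad E(u,B_4)<\varepsilon/4,\qquad\|\tau(u_n)\|_{L^p(B_4)}\le\varepsilon.$$

For the measure $|\nabla u_n|^2dx$ restricted to $B_4$, let $B(x_n,r_n)$ be a smallest disc of measure at least $M-\varepsilon/2$. For each fixed $r\in(0,4)$ and large $n$, we have $E(u_n,B_r)>M-\varepsilon/2$ and $E(u_n,B_4\setminus B_r)<\varepsilon/4$. Hence $r_n\to0$ and $x_n\to0$. Since $E(u_n,B_4)\to M+E(u,B_4)$, for large $n$ we also have
$$E\big(u_n,B_4\setminus B(x_n,r_n)\big)\le\varepsilon.$$
So Corollary 4 applies on $B(x_n,3)$ with $\sigma=r_n$, and its constants do not depend on $n$.

The maps $v_n=u_n(x_n+r_n\,\cdot)$ have tension fields tending to $0$ in $L^p$. Pass to a weak limit on $\mathbb R^2$ as above. By (S), the limit $w$ is a harmonic sphere, possibly constant. Let $y_l$ be the concentration points of $v_n$, with masses $M_l$. By the minimality of $r_n$,
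$$M_l\le M-\varepsilon/2. \tag{6.1}$$
In particular there are no such points if $M<3\varepsilon/2$, which is the base of the induction.

Take $\lambda\ge8$ so large that $B_\lambda$ contains every $y_l$. Let $W_n=\{\lambda r_n\le|x-x_n|\le1/\lambda\}$, and let $e$ be a unit vector. Then
$$\lim_nE(u_n,W_n)=M+E(u,B_{1/\lambda})-E(w,B_\lambda)-\sum_lM_l,$$
$$\liminf_n\ \operatorname{osc}_{W_n}u_n\ge|u(e/\lambda)-w(\lambda e)|.$$
Apply Corollary 4 and let $\lambda\to\infty$. This gives
$$M=E(w)+\sum_lM_l,\qquad w(\infty)=u(0). \tag{6.2}$$

By (6.1), the induction hypothesis applies to $v_n$ at each $y_l$. A bubble of $v_n$ with centres $\xi_n$ and radii $s_n$ is a bubble of $u_n$ with centres $x_n+r_n\xi_n$ and radii $r_ns_n$. Collect all these bubbles. If $w$ is nonconstant, add it, with centres $x_n$ and radii $r_n$. Conclusion 3 holds by construction, and by (6.2) the energies add up to $M$.

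Conclusion 2 holds for two bubbles from the same $y_l$ by induction. For bubbles from different points $y_l$, the centres are at distance comparable to $r_n$, while the radii are $o(r_n)$. For $w$ and any other bubble, the ratio of the radii tends to infinity.

Finally, by (6.2) the set $\{u(0)\}\cup w(\mathbb R^2)$ equals $w(S^2)$, so it is connected. For each $l$ it shares the point $w(y_l)$ with the connected set supplied by the induction hypothesis at $y_l$. The union of all these sets is therefore connected. If $w$ is constant, then $w(\mathbb R^2)=\{u(0)\}$, so omitting $w$ does not change the union. ∎

Now let $u_n$ be as in the theorem, and pass to a weak limit on $U=B_1$. By (b), $Z\subset\{0\}$ and
$$E(u_n,B_1)\to E(u,B_1)+\mu(\{0\}).$$
The set $u(B_1)$ is connected and contains $u(0)$. If $Z$ is empty, take $k=0$. Otherwise the Claim at $a=0$ gives conclusions 1–5. ∎

**Remark.** On a closed Riemannian surface, passing to isothermal coordinates preserves the energy and multiplies the tension field by a bounded factor. The Claim, applied at each concentration point, therefore gives the energy identity and the no-neck property on closed surfaces as well.
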